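\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{The running time of Parallel Tempering\\ for planted cliques and planted independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Angelini suggested that Parallel Tempering (PT) recovers a planted clique in polynomial time down to the information threshold. We determine the true scaling of this algorithm, started from empty replicas. For a clique of size $\tilde K\log_2N$ with $\tilde K\ge2$, PT does recover the clique, and the number of rounds it takes is $N^{\frac12\log_2N-\log_2\log_2N+c(\tilde K)+o(1)}$ with an explicit $c(\tilde K)$. For any fixed set of temperatures, finding $\log_2N$ planted vertices takes $N^{\Theta(\log N)}$ rounds for all clique sizes up to $N^{1-\epsilon}$. For the sparse planted Independent Set problem with large average degree, the time is exponential in $N$.
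\end{abstract}

\section{Introduction}
In the planted clique problem, a set $\C$ of $K$ vertices out of $N$ is made into a clique, and every other pair is joined independently with probability $1/2$. The task is to recover $\C$ from the graph. Exhaustive search succeeds for $K\ge2\log_2N$, while the known polynomial algorithms need $K$ of order $\sqrt N$ \cite{AKS,DM,KM}.

In Ref.~\cite{Angelini}, Angelini applied Parallel Tempering (PT) \cite{HN} to the posterior distribution. At fixed $\tilde K=K/\log_2N$, the measured times were well fitted by $N^{\nu}$ with $\nu\simeq5.78$. A power law was also found for the sparse planted Independent Set (IS) problem. The analytical determination of the scaling was left open there and again in Ref.~\cite{AFF}.

The closest rigorous work is that of Chen, Mossel and Zadik \cite{CMZ}, which extends that of Jerrum \cite{Jerrum}. For $K=N^\alpha$, $\alpha<1$, they show that the Metropolis process and simulated tempering need time $N^{\Omega(\log N)}$ from a worst-case initial state. From the empty clique they prove superpolynomial bounds in three cases: Metropolis with energy increments $o(\log N)$, a nearly greedy regime, and simulated tempering with $o(\log N)$ bounded inverse temperatures. The posterior has increments of order $\log N$, so it falls in none of these cases, and interacting replicas are not treated. Slow mixing is also known for PT on other models \cite{BR,WSH,Cain}, and for Metropolis on independent sets of sparse random graphs \cite{CE}, but it does not bound the time from a prescribed initial state. In Ref.~\cite{GJX}, a chain that is allowed to leave the space of cliques is shown to succeed for $K\ge C\sqrt N$.

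The first part of this paper treats the clique. For fixed $\tilde K\ge2$ and up to $O(\log N)$ replicas, we prove that PT recovers $\C$ and find its running time within a factor $N^{o(1)}$ (Theorem~\ref{th:sharp}). For a fixed number of replicas, we prove that the time is quasi-polynomial for every $K\le N^{1-\epsilon}$ (Theorem~\ref{th:all}). The second part treats the sparse IS problem, where we prove that the time is exponential (Theorem~\ref{th:is}).

The main difficulty is that the replicas are out of equilibrium and interact. A replica that falls into a large random clique releases free energy, and swaps could in principle use it to carry another replica over the barrier. For logarithmic $K$ we exclude this by showing that the system nearly equilibrates long before it finds $\C$. For polynomial $K$ we show that large replicas freeze and decouple from the others.

\section{The planted clique problem and its landscape}
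We write $\log=\log_2$ and $L=\log N$. ``W.h.p.'' means with probability tending to one as $N\to\infty$. A \emph{configuration} is a clique $S$ of the graph, and its \emph{overlap} is $|S\cap\C|$. With the local prior of Ref.~\cite{Angelini}, the posterior of $S$ is proportional to $w(S)=w_{|S|}$, where
\begin{equation}
w_s=\theta^s2^{\binom s2},\qquad \theta=\frac K{N-K}.
\end{equation}
The weight at inverse temperature $\beta\in(0,1]$ is $\mu_\beta=w^\beta$, so that $\mu_\beta(\emptyset)=1$. A \emph{Metropolis step} proposes to add or remove a uniformly chosen vertex. If the result $S'$ is a configuration, it is accepted with probability $\min\{1,\mu_\beta(S')/\mu_\beta(S)\}$. The Dirichlet form is
\[
\E_\beta(f)=\frac1N\sum_{\{S,S'\}:\,|S\triangle S'|=1}\min\{\mu_\beta(S),\mu_\beta(S')\}\,(f(S)-f(S'))^2 .
\]

We first describe the landscape in units that will also serve for the IS problem:
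\[
u=L,\quad Q=N,\quad \Lambda=u\ln Q,\quad K=uQ^\alpha,\quad \varphi_\alpha(x)=(1-\alpha)x-\frac{x^2}2 .
\]
We assume $K\ge2u$ and $\alpha\le1-\epsilon$ for a fixed $\epsilon>0$. Factors polynomial in $N$ or exponential in $u$ are $e^{o(\Lambda)}$. A \emph{$\delta$-cluster} is a connected component, under single-vertex moves, of the set of configurations with size at least $(1+\delta)u$ and overlap at most $(1-\alpha)u$.

\begin{lemma}\label{le:land}
Fix $\delta\in(0,1)$ and put $m=\lfloor(1-\delta)u\rfloor$. W.h.p.\ the following hold, with errors uniform in $\alpha$ and $\beta$.
\begin{itemize}
\item[(P1)] If $|S|=xu\le3u$, then $\ln w(S)=-\Lambda[\varphi_\alpha(x)+o(1)]$.
\item[(P2)] At most $e^{\Lambda[\varphi_0(x)-\varphi_\alpha(y)+o(1)]}$ configurations have size $xu\le3u$ and overlap $yu$. All configurations with overlap at most $u$ have size less than $3u$.
\item[(P3)] There are numbers $p_s\le1-u/N$ and $q_s\le u/N$ such that a Metropolis step from any configuration of size $s$ adds a vertex with probability at least $p_s$ (for $s<m$) and removes one with probability at most $q_s$ (for $s\le m$). They satisfy
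\[
p_s\ge\frac uN\max\Big\{\frac32,\,Q^{\min(\alpha,\delta)-o(1)}\Big\},
\]
and, for $j=xu\le m$,
\[
D_\beta(j):=\prod_{s<j}\frac{p_s}{q_{s+1}}\ge e^{\Lambda[\varphi_0(x)-\beta\varphi_\alpha(x)-o(1)]}.
\]
\item[(P4)] Every $\delta$-cluster has $e^{o(\Lambda)}$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
(P1) is immediate. For (P2) and (P4) we use only two facts.
\begin{itemize}
\item[(F1)] $\binom Nj\le Q^je^u$ and $\binom Kj\le Q^{\alpha j}e^u$.
\item[(F2)] Pairs not contained in $\C$ are allowed in a configuration independently, each with probability at most $Q^{-(1-o(1))/u}$.
\end{itemize}
The expected number in (P2) is thus at most $e^{\Lambda[\alpha y+x-y-(x^2-y^2)/2+o(1)]}$, and Markov's inequality gives the bound. The bound is less than one for $x$ near $3$ and $y\le1$. Since subsets of configurations are configurations, the second statement follows.

For (P4) we use a forbidden structure of the type introduced by Wein \cite{Wein}. Fix $0<\xi<\delta/3$. Consider sequences $S_0,\dots,S_R$ of configurations of size at least $(1+\delta)u$ and overlap at most $(1-\alpha)u$, in which each $S_i$ with $i\ge1$ has exactly $\lfloor\xi u\rfloor$ \emph{new} vertices, outside $S_0\cup\dots\cup S_{i-1}$. There are at most $e^{(3+o(1))\Lambda}$ choices for $S_0$. For fixed $R$ there are $e^{O(u)}$ choices for the old parts of the other sets.

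A new vertex outside $\C$ forms at least $(1+\delta-\xi)u$ random pairs with old vertices, and one in $\C$ forms at least $(\alpha+\delta-\xi)u$. All these pairs are distinct. By (F1) and (F2), each new vertex contributes a factor at most $Q^{-\delta/2}$, so the expected number of sequences is at most $e^{\Lambda[3-R\xi\delta/2+o(1)]}$. W.h.p.\ there is none with $R=\lceil8/(\xi\delta)\rceil$.

Now take a maximal such sequence inside a cluster, with union $V$, so $|V|=O(u)$. A move changes $|S\setminus V|$ by at most one. By maximality, every $S$ in the cluster therefore has $|S\setminus V|<\xi u$. The cluster has at most $e^{(\xi+o(1))\Lambda}$ elements, and $\xi$ was arbitrary.

For (P3), define
\[
r=\lfloor L-8\log L\rfloor,\qquad E_s=\frac{N^s}{s!}\,2^{-\binom s2}.
\]
W.h.p., every set $S$ of $s\le r$ vertices satisfies
\begin{equation}\label{eq:deg}
\#\{\text{common neighbours of $S$ outside }\C\}=(1\pm L^{-2})N2^{-s}.
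\end{equation}
Indeed, Chernoff's bound gives failure probability $e^{-\Omega(L^4)}$ for each of the at most $2^{L^2}$ sets. With $\lambda_s=\theta2^s$, take
\[
p_s=(1-L^{-2})2^{-s}\min\{1,\lambda_s^\beta\},\qquad q_{s+1}=\frac{s+1}N\min\{1,\lambda_s^{-\beta}\}.
\]
Then $Np_s\ge(1-L^{-2})\min\{N2^{-s},K\}$ and $D_\beta(j)=(1-o(1))E_jw_j^\beta$, which gives (P3).
\end{proof}

In the rest of this Section, $K=\lceil\tilde KL\rceil$ with $\tilde K\ge2$ fixed. The last paragraph then gives (P3) with $m=r$ as well. For a fixed $\eta\in(0,1/4]$, define
\begin{gather*}
\Omega=\{S:|S\cap\C|\le r\},\qquad \partial\Omega=\{S:|S\cap\C|=r\},\\
\Omega_\eta=\{S\in\Omega:|S|\le(2-\eta)L\},\qquad Z_\beta=\mu_\beta(\Omega).
\end{gather*}
The set $\Omega$ is the paramagnetic region. The time scale of the problem will be $T_*=E_r/\binom Kr$. By Stirling's formula, with $h$ the binary entropy in bits,
\begin{equation}\label{eq:Tstar}
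\log T_*=\frac{L^2}2-L\log L+\Big(\frac12+\log e-\tilde Kh(1/\tilde K)\Big)L+O(\log^2L).
\end{equation}

\begin{lemma}\label{le:fine}
W.h.p.\ the following hold for all $\beta\in(0,1]$, with $C_1$ depending only on $\tilde K$.
\begin{itemize}
\item[(a)] Cliques in $\Omega$ have size less than $2L$. There are $2^{O(L)}$ cliques with overlap at least $r$, each with $O(\sqrt L)$ vertices outside $\C$. The only clique of size at least $K$ is $\C$.
\item[(b)] $-1\le\log\big(Z_\beta/(E_rw_r^\beta)\big)\le O\big(\log^2L+\min\{L,(1-\beta)^{-1}\}\big)$.
\item[(c)] $\mu_\beta(\partial\Omega)/Z_\beta\le N^{o(1)}/T_*$.
\item[(d)] $\mu_\beta(\Omega\setminus\Omega_\eta)/\mu_\beta(\Omega_\eta)\le2L^2\sum_{1\le j\le\eta L+1}\big(C_12^{-(1-\beta)L/2}\big)^j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\le3L$, the expected number of $s$-cliques in $\Omega$ is at most $E_s\sum_{k\le r}(sK2^{(k-1)/2}/N)^k\le2E_s$. So w.h.p.\ there are at most $L^2E_s$ for every such $s$, and in particular none with $s\ge2L$.

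For $s\le(2-\eta)L$, the number of $s$-cliques avoiding $\C$ has mean $(1-o(1))E_s$ and relative variance at most $\sum_{k=2}^s(s^22^{(k-1)/2}/(N-K))^k=o(1)$. So w.h.p.\ it is at least $E_s/2$ for $s=r$ and for $s=\lfloor(2-\eta)L\rfloor$.

By Markov's inequality, w.h.p.\ for all $k\ge r$ and $j\le L$ the number of cliques with $k$ vertices in $\C$ and $j$ outside is at most
\begin{equation}\label{eq:kj}
L^3\binom Kk(N2^{-k})^j2^{-\binom j2}.
\end{equation}
Since $N2^{-k}\le2L^8$, this is at most $2^{O(L)}$, and it forces $j=O(\sqrt L)$. For such $j\ge1$ and $k=K-j$ it is $N^{-j(1-o(1))}<1$. This proves (a).

Next, put $e_s=E_sw_s^\beta$. Then
\[
\frac{e_{s+1}}{e_s}=\frac{(N2^{-s})^{1-\beta}(N\theta)^\beta}{s+1}.
\]
This ratio is at least $1$ for $s<r$ and at most $C_12^{(1-\beta)(L-s)}$ for $s\ge r$. This gives (d). For $r\le s\le2L$ it also gives
\[
\log(e_s/e_r)\le O(\log^2L+|s-L|)-(1-\beta)(s-L)^2/2,
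\]
and maximizing over $s$ proves (b). Finally, $w_{r+j}\le2^{\binom j2}w_r$, so eq.~(\ref{eq:kj}) gives $\mu_\beta(\partial\Omega)\le2^{O(\sqrt L\log L)}\binom Krw_r^\beta$. This proves (c).
\end{proof}

The next lemma says that moving inside $\Omega$ is much faster than $T_*$. Its proof is a canonical path argument \cite{DS}.

\begin{lemma}\label{le:path}
Fix $b\in(0,1/2]$. Let either $U=\Omega$ and $b\le\beta\le1-b$, or $U=\Omega_\eta$ and $b\le\beta\le1$. There is $c=c(b,\eta)>0$ such that w.h.p., for all $f$,
\[
\sum_{S\in U}\mu_\beta(S)(f(S)-f(\emptyset))^2\le H\,\E^U_\beta(f),\qquad H=2^{(1/2-c)L^2},
\]
where $\E^U_\beta$ keeps only the moves inside $U$.
\end{lemma}

\begin{proof}
Join $S$ to $\emptyset$ by deleting its vertices one at a time, and apply Cauchy--Schwarz. A move down from $S'$ has coefficient at least $N^{-O(1)}\mu_\beta(S')$ in $\E_\beta$, and it is used only by sets $S\supseteq S'$. It therefore suffices to bound $\sum_{S\in U,\,S\supseteq S'}\mu_\beta(S)/\mu_\beta(S')$.

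Write $|S|=(1+z)L$ and $|S'|=(1+z')L$, with $-1\le z'\le z\le1$. We measure logarithms in units of $L^2/2$ and omit $o(1)$ terms. The ratio of weights has logarithm $\beta(z^2-z'^2)$. By eq.~(\ref{eq:deg}), a set of size $s$ has at most $2N2^{-\min(s,r)}$ common neighbours. Hence the number of $S\supseteq S'$ of a given size has logarithm at most $z'^2$. By (P2) it is also at most $1-z^2$. The total is
\[
\min\{z'^2,1-z^2\}+\beta(z^2-z'^2)\le(1-\beta)(1-z^2)+\beta z^2 .
\]
In the first case the right side is at most $1-b$. In the second case it is at most $\max\{1-b,(1-\eta)^2\}$ for $-1/2\le z\le1-\eta$. For $z<-1/2$ the left side is at most $3/4$, because $z^2\le z'^2$.
\end{proof}

\section{The time of Parallel Tempering for the planted clique}
There are $n$ \emph{slots}, with inverse temperatures $1\ge\beta_0>\dots>\beta_{n-1}>0$. Each slot holds a replica, initially empty. A \emph{round} begins with a \emph{block} of $5N$ Metropolis steps in each slot. Then, for $i=0,\dots,n-2$ in turn, the replicas $S_i$ and $S_{i+1}$ are swapped with probability
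\[
\min\big\{1,\,(w(S_{i+1})/w(S_i))^{\beta_i-\beta_{i+1}}\big\}.
\]
This is the algorithm of Ref.~\cite{Angelini}, where $n=19$ and $\beta_i=1-0.05\,i$. The empty start and the random choice of vertices follow Ref.~\cite{AFF}. The algorithm stops at the first round $\tau$ that ends with $|S_0|=K$. For $\gamma\in(0,1]$, let $\tau_\gamma$ be the first round in which some replica has overlap at least $\gamma u$, the stopping rule being ignored.

\begin{theorem}\label{th:sharp}
Fix $\tilde K\ge2$ and $b\in(0,1/2]$, and let $K=\lceil\tilde KL\rceil$. Suppose that $\beta_0=1$, that $b\le\beta_{n-1}\le1-b$, and that $1-\beta_i\ge bi/L$ for all $i$. The number $n$ may depend on $N$. Then w.h.p.\ PT stops with $S_0=\C$, and
\[
\tau=N^{\frac12\log N-\log\log N+\frac12+\log e-\tilde Kh(1/\tilde K)+o(1)} .
\]
\end{theorem}

The hypotheses cover the temperatures of Ref.~\cite{Angelini}, and also $O(\log N)$ equally spaced temperatures in the same range.

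\begin{theorem}\label{th:all}
Fix $n$, the $\beta_i$, $\epsilon>0$ and $\gamma\in(0,1]$. There is $c>0$ such that for $2L\le K\le N^{1-\epsilon}$, w.h.p.
\[
N^{c\log N}\le\tau_\gamma\le N^{5\log N}.
\]
If $K=N^{o(1)}$, then w.h.p.\ $\tau_1=N^{(1/2+o(1))\log N}$.
\end{theorem}

We fix a graph with the properties of Section 2 and write $\mu_i=\mu_{\beta_i}$. Every Metropolis step and every swap preserves $\prod_i\mu_i(S_i)$. We repeatedly use the following \emph{domination principle}. If a measure is at most $M$ times an invariant measure, it remains so after a step, and also after any trajectories are discarded.

The first lemma controls the first block, in which the replicas are independent. Its combination of time reversal with a birth-and-death chain comes from Ref.~\cite{CMZ}. Put
\[
r_\gamma=\lfloor u\min\{\gamma,1-\alpha\}\rfloor,\qquad \psi=\varphi_\alpha(\min\{\gamma,1-\alpha\})\ge\psi_0:=\tfrac\epsilon2\min\{\gamma,\epsilon\}.
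\]

\begin{lemma}\label{le:first}
Let $X_t$ be the Metropolis chain at $\beta$, started from $\emptyset$.
\begin{itemize}
\item[(a)] For $j\le m$, $\P(X_t=S\text{ and size $j$ has been reached})\le\mu_\beta(S)/D_\beta(j)$.
\item[(b)] Size $m$ is reached within $5N$ steps with probability at least $1-e^{-u/12}$.
\item[(c)] If $|S|=xu\le(1+\delta)u+1$, then $\P(X_t=S)\le e^{-\Lambda[\varphi_0(x)-O(\delta)]}$.
\item[(d)] The probability of reaching size $(1+\delta)u$ or overlap $r_\gamma$ within $5N$ steps is at most $e^{-c\Lambda}$, with $c=c(\delta,\psi_0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y$ be the chain on $\{0,\dots,j\}$ with up and down probabilities $p_s$ and $q_s$. Start $X$ from a configuration of size $j$ and $Y$ from $j$. Since $p_s+q_{s+1}\le1$, they can be coupled so that $Y_t\le|X_t|$. Hence $X_t=\emptyset$ has probability at most
\[
\P_j(Y_t=0)=\P_0(Y_t=j)/D_\beta(j)\le1/D_\beta(j).
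\]
Reversing paths, the probability in (a) equals $\mu_\beta(S)\,\P_S(X_t=\emptyset$ and size $j$ has been visited$)$. The strong Markov property concludes.

(b) Below size $m$, a step multiplies the expectation of $1.1^{-|X_t|}$ by at most $1-0.036\,u/N$. The failure probability is thus at most $1.1^ue^{-0.18u}\le e^{-u/12}$.

(c) Apply (a) with $j=\min\{|S|,m\}$, and use (P1) and (P3).

(d) Take $\delta'$ small. If the event occurs, the chain visits one of two kinds of configurations. The first kind has overlap $r_\gamma$ and size at most $\lceil(1+\delta')u\rceil$. The second has size $\lceil(1+\delta')u\rceil$, and its $\delta'$-cluster contains an element of overlap $r_\gamma$ or of size $\lceil(1+\delta)u\rceil$. Count them with (P2) and (P4), and apply (c) with $\delta'$. The probability is at most $e^{-\Lambda[\min\{\psi,\delta^2/2\}-O(\delta')]}$.
\end{proof}

For upper bounds it is enough to look at one slot.

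\begin{lemma}\label{le:up}
Let $U$ be a set of configurations containing $\emptyset$. Suppose that for some $i$, every $f$ vanishing outside $U$ satisfies $\sum_S\mu_i(S)f(S)^2\le\Theta\,\E_{\beta_i}(f)$. Then all replicas stay in $U$ for $t$ rounds with probability at most $e^{-5Nt/\Theta}\prod_j\mu_j(U)^{1/2}$.
\end{lemma}

\begin{proof}
Kill the process when it leaves $U^n$. All steps are contractions of $\ell^2(U^n,\prod_j\mu_j)$. A step in slot $i$ is self-adjoint with nonnegative entries, so its norm equals its top eigenvalue, which is at most $1-1/\Theta$. Apply $t$ rounds to the function $1$ and evaluate at the initial state, which has weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
By eq.~(\ref{eq:Tstar}), we must show that $\tau=N^{o(1)}T_*$.

\emph{Upper bound.} Let $\beta=\beta_{n-1}$ and let $f(\C)=0$. Write $f(\emptyset)-f(\C)$ as the telescoping sum of the averages of $f$ over the $s$-subsets of $\C$. Cauchy--Schwarz gives
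\[
f(\emptyset)^2\le\E_\beta(f)\sum_{s<K}\frac{N}{\binom Ks\min\{w_s,w_{s+1}\}^\beta}.
\]
We have $\binom Ks\ge K^{-|s-r|}\binom Kr$, and
\begin{equation}\label{eq:par}
\log w_s=\tfrac12(s-s_*)^2-\tfrac12s_*^2,\qquad s_*=\tfrac12-\log\theta=r+O(\log L).
\end{equation}
Since $\beta\ge b$, the sum is at most $2^{O(\log^2L)}N/\big(\binom Krw_r^\beta\big)$. By Lemma~\ref{le:fine}(b) and Lemma~\ref{le:path},
\[
\sum_{S\in\Omega}\mu_\beta(S)f(S)^2\le2Z_\beta f(\emptyset)^2+2H\E_\beta(f)\le2^{O(\log^2L)}NT_*\,\E_\beta(f).
\]
Join each $S\notin\Omega$ to $\C$ by deleting its $O(\sqrt L)$ unplanted vertices and then adding planted ones. By eq.~(\ref{eq:par}), all weights on this path are at least $2^{-O(L^{3/2})}w(S)$. These $2^{O(L)}$ cliques therefore add only $2^{O(L^{3/2})}\E_\beta(f)$ to the sum.

Now apply Lemma~\ref{le:up}, with $U$ the set of all cliques other than $\C$. The product of the weights is $2^{O(L^3)}$, because $n=O(L)$. So w.h.p.\ some replica equals $\C$ within $2^{O(\log^2L)}T_*$ rounds.

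A removal from $\C$ is accepted with probability at most $N^{-b}$. So w.h.p.\ this replica remains equal to $\C$ for $n$ further rounds. Since $K\ge2s_*$, no clique is heavier than $\C$. In each of these rounds the replica thus moves one slot towards slot $0$, until the algorithm stops. By Lemma~\ref{le:fine}(a), it can stop only with $S_0=\C$.

\emph{Lower bound.} Consider PT restricted to $\Omega^n$ by rejecting the moves that leave $\Omega$. Its stationary law is $\pi=\prod_i(\mu_i/Z_{\beta_i})$. We count time from the end of the first block, so that a round now consists of the swaps followed by a block. Let $\zeta$ be the first round in which the restriction cancels an accepted move. Before $\zeta$ the two processes agree, and PT has not stopped. By Lemma~\ref{le:fine}(c),
\begin{equation}\label{eq:flux}
\P_\pi(\zeta\le t)\le5Knt\max_i\frac{\mu_i(\partial\Omega)}{Z_{\beta_i}}\le N^{o(1)}\frac t{T_*}.
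\end{equation}

Put $A=\Omega_\eta^n$. Use Lemma~\ref{le:first}(a,b) with $m=r$, and (d) with $\gamma=\delta=1/2$. After discarding an event of probability $o(1)$, the first block stays in $A$ and ends with a law $\nu\le M\pi$, where $M=\prod_iZ_{\beta_i}/D_{\beta_i}(r)$. By Lemma~\ref{le:fine}(b) and $1-\beta_i\ge bi/L$, we have $M=2^{O(L\log^2L)}$. It remains to remove this factor $M$ from the resulting bound.

For slot $i$, the ratio of the geometric sum in Lemma~\ref{le:fine}(d) is at most $C_12^{-bi/2}$. So $O(1)$ slots contribute a factor $N^{O(\eta)}$ to $1/\pi(A)$. The next $O(\log L)$ slots contribute $L^{O(1)}$ each, and all the others together contribute $O(1)$. Hence
\[
\pi(A)\ge N^{-C_2\eta-o(1)},\qquad C_2=C_2(b,\tilde K).
\]
Define $T=T_*N^{-(C_2+2)\eta}$ and $\G=\{z\in\Omega^n:\P_z(\zeta\le T)\le N^{-\eta}\}$. By eq.~(\ref{eq:flux}) and Markov's inequality, $\pi(\G^c)\le\pi(A)/2$. We show that the process reaches $\G$ quickly.

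Let $v_t(z)$ be the probability that the restricted process started at $z$ is outside $\G$ at times $0,\dots,t$. Let $P_i$ be a restricted Metropolis step in slot $i$, let $\mathbf P=\prod_iP_i^{5N}$, and let $\mathbf S$ be the sequence of swaps. Then $v_{t+1}=\mathbf 1_{\G^c}\mathbf S\mathbf Pv_t$.

Each $P_i$ has holding probability at least $1/4$. Indeed, it moves from $\emptyset$ with probability $\theta^{\beta_i}=o(1)$, and all degrees are $(1/2+o(1))N$. Thus $I-\mathbf P^2\ge I-P_i^2\ge(I-P_i)/2$ on $\ell^2(\pi)$. As $\mathbf S$ is a contraction,
\[
\|v_t\|^2-\|v_{t+1}\|^2\ge\frac1{2n}\sum_i\langle v_t,(I-P_i)v_t\rangle .
\]
The function $v_t$ vanishes on at least half of the product measure $\pi(\cdot|A)$. Its second moment under that measure is therefore at most twice its variance. Tensorization of the variance and Lemma~\ref{le:path} give
\[
\pi(\mathbf 1_Av_t^2)\le2H\sum_i\langle v_t,(I-P_i)v_t\rangle\le4nH\big(\|v_t\|^2-\|v_{t+1}\|^2\big).
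\]
Since $v_t$ decreases in $t$, summation yields $\pi(\mathbf 1_Av_t^2)\le4nH/t$.

Take $t_0=\lceil2^{(1-c)L^2/2}\rceil$, with $c$ from Lemma~\ref{le:path}. Starting from $\nu$, the probability of missing $\G$ up to time $t_0$ is at most $M\sqrt{4nH/t_0}=o(1)$. The probability that $\zeta\le t_0$ is at most $MN^{o(1)}t_0/T_*=o(1)$. The strong Markov property at the first visit to $\G$ gives $\P_\nu(\zeta\le T)=o(1)$. Since $\eta$ is arbitrarily small, the proof is complete.
\end{proof}

Theorem~\ref{th:sharp} has a simple interpretation. Grow a clique greedily, adding a uniformly random common neighbour at each step. By eq.~(\ref{eq:deg}), its first $r$ vertices all lie in $\C$ with probability $(1+o(1))/T_*$. So, up to $N^{o(1)}$, a round of PT is worth one restart of the greedy algorithm.

It also suggests why a power law fits the data. If the error term in eq.~(\ref{eq:Tstar}) is dropped, the local exponent $d\log T_*/dL$ is $L-\log L+\frac12-\tilde Kh(1/\tilde K)$. For $\tilde K=2$ this is about $5.1$ at $N=1000$ and $6.0$ at $N=2000$, close to the fitted $5.78$. This comparison is only indicative, since the theorem is asymptotic.

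\begin{proof}[Proof of Theorem~\ref{th:all}]
We use only (P1)--(P4) and Lemmas~\ref{le:first} and~\ref{le:up}. Recall that $e^\Lambda=N^{\log N}$.

\emph{Upper bound.} Let $U$ be the set of configurations with overlap less than $u$, and let $\beta=\beta_0$. By (P1) and (P2), $\mu_\beta(U)\le e^{\Lambda[(1-\beta)/2+4\alpha+o(1)]}$. From any $S\in U$, one can leave $U$ by descending to $\emptyset$ and then climbing inside $\C$. This takes $O(u)$ moves, along which $\mu_\beta\ge e^{-\Lambda[\beta/2+o(1)]}$. So $f(S)^2\le e^{\Lambda[\beta/2+o(1)]}\E_\beta(f)$ whenever $f$ vanishes outside $U$. Lemma~\ref{le:up} gives, w.h.p.,
\begin{equation}\label{eq:upper}
\tau_\gamma\le\tau_1\le e^{\Lambda[1/2+4\alpha+o(1)]}.
\end{equation}

\emph{Lower bound for small $\alpha$.} Discard the failure events of Lemma~\ref{le:first}(b,d). The law after the first block is then at most $\prod_i\mu_i/D_{\beta_i}(m)$, and $D_\beta(m)\ge e^{\Lambda[(1-\beta)/2-\delta^2]}$. The configurations with overlap at most $r_\gamma$ have total weight at most $e^{\Lambda[(1-\beta)/2+3\alpha+o(1)]}$. For overlap exactly $r_\gamma$, this bound gains a factor $e^{-\psi\Lambda}$. By domination, overlap $r_\gamma$ first appears at a given step with probability at most $ne^{\Lambda[-\psi+3n\alpha+n\delta^2+o(1)]}$. As $\delta$ is arbitrary, w.h.p.
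\begin{equation}\label{eq:lower}
\tau_\gamma\ge e^{\Lambda[\psi-3n\alpha-o(1)]}.
\end{equation}
Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) prove the last statement of the theorem. They also prove the first for $\alpha\le\alpha_0:=\psi_0/(6n)$.

\emph{Lower bound for $\alpha\ge\alpha_0$.} Choose positive constants $\delta$, $\xi$, $\kappa$ in this order, each sufficiently small, and put $g=\xi u$. Time now counts single Metropolis steps and swap attempts after the first block. Replicas keep their identity when they are swapped. We follow the process until time $T=e^{\kappa\Lambda}$ or until overlap $r_\gamma$ appears, whichever comes first. We will use that $-\varphi_\alpha'(x)\in[\alpha_0/2,3]$ for $1-2\delta\le x\le3$.

\emph{Step 1: three likely events.} W.h.p.\ the following hold throughout.
\begin{itemize}
\item[(E1)] All sizes are at least $(1-2\delta)u$.
\item[(E2)] If two replicas differ in size by at least $g$, no swap between them moves the larger one to the hotter slot.
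\item[(E3)] Let $J$ be a set of replicas that makes no swap with the others during $[t,t']$. Suppose its sizes stay in $[(1+\delta)u,s^+]$ during $[t,t']$ and are at least $s^-\le s^+$ at time $t$. Then at time $t'$ they are at least $s^--C(s^+-s^-+g)$, where $C=6n/(\alpha_0\beta_{n-1})$.
\end{itemize}
For (E1), w.h.p.\ each replica reaches size $m$ in the first block. Below $m$, (P3) makes $Q^{-\delta|S|/2}$ a supermartingale at every temperature. So an excursion below $m$ reaches $(1-2\delta)u$ with probability at most $e^{-\Lambda[\delta^2/2-o(1)]}$.

For (E2), by (P1) each such swap is accepted with probability at most $e^{-(\beta_i-\beta_{i+1})\Lambda[\alpha_0\xi/2-o(1)]}$.

For (E3), condition on the state at time $t$. Apply domination to the slots of $J$, discarding the trajectories in which $J$ swaps with another replica. A final state of $J$ then has probability at most its weight divided by the initial weight. If it violates the conclusion, the natural logarithm of this ratio is at most
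\[
\Big[3n(s^+-s^-)-\frac{\alpha_0\beta_{n-1}}2\,C(s^+-s^-+g)\Big]\ln Q+o(\Lambda)=-(3n\xi-o(1))\Lambda .
\]
Each member of $J$ stays in its $\delta$-cluster, so by (P4) there are only $e^{o(\Lambda)}$ final states. In all three cases a union bound over at most $T^2e^{o(\Lambda)}$ choices concludes.

\emph{Step 2: large replicas freeze.} This step is deterministic, given (E1)--(E3). Call $J$ \emph{isolated} if every size in $J$ differs by at least $g$ from every size outside $J$.

\emph{Claim.} There are constants $a_1\le\dots\le a_n$, depending only on $n$ and $C$, with the following property. Let $|J|=k$. Suppose that $J$ is isolated at times $t,\dots,t'-1$, that its sizes stay at least $(1+\delta)u$ during $[t,t']$, and that they are at least $s$ at time $t$. Then they are at least $s-a_kg$ at time $t'$.

We need two preliminary remarks. First, the order of two replicas among the slots changes only when they swap with each other. By (E2), while $J$ is isolated each member swaps at most once with each non-member. Applying (E3) at most $n^2+1$ times, we see that it holds for an isolated $J$ even when swaps occur, with a larger constant $C'$.

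Second, suppose that the Claim holds with constant $a$ for sets of at most $k'$ replicas. Fix an isolated set $J$, a starting time and a level $\ell_0$, and put $\ell_j=\ell_0-j(a+1)g$. We \emph{promote} members of $J$ one by one: when $j$ have been promoted, another is promoted as soon as its size is at least $\ell_j$. Several promotions may happen at the same time. Provided that the promoted sizes stay at least $(1+\delta)u$, we have for $1\le j\le k'$:
\begin{quote}
$(*)$ From the $j$-th promotion up to and including the time of the next, the first $j$ promoted replicas have size at least $\ell_j+g$.
\end{quote}
Indeed, by induction on $j$ they have size at least $\ell_{j-1}$ at the $j$-th promotion. As long as $(*)$ has held and no new promotion has occurred, they have been isolated, because the other members are below $\ell_j$. The Claim then gives size at least $\ell_{j-1}-ag=\ell_j+g$ one step later.

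We prove the Claim by induction on $k$, with $a_0=0$. If the smallest size at $t'$ is at least $s$, there is nothing to prove. Otherwise, start one step after the last time at which it was at least $s$. It is then at least $s-1$, and it stays below $s$ until $t'$. Run the promotions with $a=a_{k-1}$ and $\ell_0=s+k(a+1)g$. The $k$-th promotion cannot occur, since all sizes would then be at least $\ell_{k-1}\ge s$.

Until the first promotion the sizes are at most $\ell_0+1$. By the first remark, the smallest size falls by at most $C'(\ell_0-s+2+g)$ in this period. In each of the at most $k-1$ later periods between promotions, the unpromoted members form an isolated set of fewer than $k$ replicas, so their smallest size falls by at most $ag$. The total fall is at most a constant times $g$. This proves the Claim.

Now run the promotions on all replicas from time $0$, with $a=a_n$ and $\ell_0=(1+2\delta)u$. For $\xi$ small we have $\ell_n>(1+\delta)u+1$, so $(*)$ itself maintains its proviso from one step to the next. Hence \emph{a promoted replica never leaves its $\delta$-cluster}. By Lemma~\ref{le:first}(d), w.h.p.\ no replica is promoted at time $0$.

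\emph{Step 3: the other replicas stay spread out.} Call a replica \emph{mobile} up to and including the time of its promotion. Mobile sizes lie in $[(1-2\delta)u,(1+2\delta)u+1]$, where each $\mu_i$ varies by a factor $e^{O(\delta)\Lambda}$. Cut time into phases, which end at a promotion or at a swap between a promoted and a mobile replica. By (E2) and $(*)$, there are at most $(n+1)(n^2+1)$ phases. We discard a trajectory as soon as one of the likely events above fails.

We claim that for every time, every set $I$ of slots and every $(S_i)_{i\in I}$,
\begin{equation}\label{eq:spread}
\P(\text{the mobile replicas occupy $I$ and equal }(S_i)_{i\in I})\le e^{\Lambda[O(\delta)-|I|/2]},
\end{equation}
with a constant depending only on $n$. At time $0$ this follows from Lemma~\ref{le:first}(c) and independence.

Assume the bound at the beginning of a phase, and fix its starting time and $I$. During the phase, each step either leaves the mobile replicas alone or acts on them by a kernel that preserves $\prod_{i\in I}\mu_i$. By domination, the bound worsens by at most $e^{O(\delta)\Lambda}$ over the whole phase. Summing over the starting times costs a factor $T\le e^{\delta\Lambda}$. A swap that ends the phase only changes the slot of one mobile replica. At a promotion we sum over the configuration of the promoted replica. By (P2) this costs $e^{\Lambda[1/2+o(1)]}$, while $|I|$ decreases by one. Since the number of phases is bounded, eq.~(\ref{eq:spread}) follows.

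Finally, call a configuration \emph{dangerous} if it has overlap $r_\gamma$, or lies in a $\delta$-cluster containing such a configuration. By (P2) and (P4), there are at most $e^{\Lambda[1/2-\psi+o(1)]}$ of them. By Step 2, overlap $r_\gamma$ can appear only if a mobile replica visits one. By eq.~(\ref{eq:spread}), this has probability at most $Te^{\Lambda[O(\delta)-\psi]}=o(1)$. A round has $e^{o(\Lambda)}$ steps, so w.h.p.\ $\tau_\gamma\ge e^{\kappa\Lambda/2}$.
\end{proof}

\section{The planted independent set problem and its landscape}
In the sparse model of Ref.~\cite{Angelini}, the planted set $\C$ has size $K=\rho N$ and contains no edge. Pairs with no end in $\C$, and pairs with one end in $\C$, are joined independently with the respective probabilities
\[
c_{in}=\frac{d(1-2\rho)}{N(1-\rho)^2},\qquad c_{out}=\frac d{N(1-\rho)} .
\]
Every vertex has mean degree $d+O(1/N)$. We fix $C_0>0$ and assume
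\begin{equation}\label{eq:rho}
\frac{2\ln d}d\le\rho\le\frac{C_0}{\sqrt d}.
\end{equation}
For large $d$, the lower end is asymptotic to the density of the largest random IS. The paramagnetic fixed point of Belief Propagation becomes unstable at $d\rho^2/(1-\rho)^2=1$ \cite{Decelle}, so for $C_0>1$ the range extends past the hard region.

Configurations are now independent sets. For $|S|=s$, the posterior weight relative to $\emptyset$ is
\[
w(S)=\Big(\frac\rho{1-\rho}\Big)^s\Big(\frac{c_{out}(1-c_{in})}{c_{in}(1-c_{out})}\Big)^{\deg S}\Big(\frac{1-c_{out}}{1-c_{in}}\Big)^{s(N-s)}(1-c_{in})^{-\binom s2},
\]
where $\deg S$ is the sum of the degrees in $S$. The new units are
\[
u=\frac{N\ln d}d,\qquad Q=d,\qquad \Lambda=\frac{N\ln^2d}d,\qquad K=uQ^\alpha,
\]
so that $K\ge2u$, and $\alpha\le1/2$ for large $d$. From now on, $o(1)$ denotes a quantity smaller than any prescribed constant when $d$ is large and $N\ge N_0(d)$. ``W.h.p.'' still refers to $N\to\infty$ at fixed $d$.

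\begin{lemma}\label{le:is}
Fix $\delta\in(0,1)$. For large $d$, (P1)--(P4) hold w.h.p.\ in these units.
\end{lemma}

\begin{proof}
Facts (F1) and (F2) hold, since $N/u\le d$ and $c_{out}\ge c_{in}=(1-O(\rho^2))d/N$. This gives (P2) and (P4).

Put $\lambda_s=\rho e^{ds/N}$. Adding a vertex $v$ to a configuration of size $s\le3u$ changes $\ln w$ by
\begin{equation}\label{eq:inc}
\ln\lambda_s+\rho'(\deg v-d)+O(d\rho^2+\rho\ln d),
\end{equation}
where $\rho'=\rho+O(\rho^2)$ does not depend on $v$ or $S$.

For a fixed set of $s\le3u$ vertices, $\deg S$ is a sum of independent terms bounded by $2$, with variance at most $6ud$. By Bernstein's inequality, $|\deg S-ds|>10u\sqrt{d\ln d}$ has probability at most $2e^{-7\Lambda}$. There are at most $e^{(3+o(1))\Lambda}$ such sets, so w.h.p.\ none has this deviation. Since $\rho u\sqrt{d\ln d}=o(\Lambda)$, summing eq.~(\ref{eq:inc}) gives (P1).

For (P3), call $v$ \emph{regular} if $|\deg v-d|\le4\sqrt{d\ln d}$. A vertex is irregular with probability $O(d^{-7})$, and these events have covariances $O(1/N)$ at fixed $d$. So w.h.p.\ at most $N/d^2$ vertices are irregular. For regular $v$, the increment (\ref{eq:inc}) is $\ln\lambda_s\pm\chi$, where $\chi=O(\rho\sqrt{d\ln d})=O(\sqrt{\ln d})$.

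For a set $S$ of size $s\le m$, the number of vertices outside $S\cup\C$ with no neighbour in $S$ is binomial, with mean $(1-o(1))Ne^{-ds/N}$. This mean is at least $Nd^{\delta-1}/2$, which is much larger than $\Lambda$. By Chernoff's bound and a union bound, w.h.p.\ every such $S$ has at least $0.8Ne^{-ds/N}$ regular vertices of this kind. We may therefore take
\[
p_s=0.8\,e^{-ds/N-\chi}\min\{1,\lambda_s^\beta\},\qquad q_{s+1}=\frac{s+1}N\min\{1,2e^\chi\lambda_s^{-\beta}\}.
\]
The factor $2$ covers the removal of irregular vertices. Indeed, if $\lambda_s>1$ then $s\ge u/3$ and $\lambda_s\le C_0\sqrt d$, so that $s\lambda_s^{-\beta}\ge N/d^2$.

We have $Np_s\ge0.8e^{-\chi}\min\{Nd^{\delta-1},K\}$. This gives both lower bounds on $p_s$, because $\chi=o(1)$ when $\rho\le d^{-3/4}$, and $K/u\ge d^{1/4}/\ln d$ otherwise. Finally,
\[
\frac{p_s}{q_{s+1}}\ge0.4\,e^{-2\chi}\,\frac{Ne^{-ds/N}\lambda_s^\beta}{s+1}.
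\]
Multiplying over $s<j$ gives the bound on $D_\beta(j)$.
\end{proof}

\section{The time of Parallel Tempering for the planted IS}
We define PT and $\tau_\gamma$ as in Section 3, with the new $w$ and $u$. Since $K\ge2u$, a replica can contain half of the planted set only from round $\tau_1$ on.

\begin{theorem}\label{th:is}
Fix $n$, the $\beta_i$, $C_0$ and $\gamma\in(0,1]$. There are $c>0$ and $d_0$ such that for every fixed $d\ge d_0$ and $\rho$ as in eq.~(\ref{eq:rho}), w.h.p.
\[
\exp\Big(c\,\frac{N\ln^2d}d\Big)\le\tau_\gamma\le\exp\Big(5\,\frac{N\ln^2d}d\Big).
\]
If moreover $\rho=d^{-1+o(1)}$ as $d\to\infty$, then w.h.p.
\[
\tau_1=\exp\Big[\Big(\frac12+o(1)\Big)\frac{N\ln^2d}d\Big].
\]
\end{theorem}

\begin{proof}
Configurations are closed under subsets, $\C$ is a configuration, and $w(\emptyset)=1$. Apart from these facts, the proofs of Lemmas~\ref{le:first} and~\ref{le:up} and of Theorem~\ref{th:all} use only (P1)--(P4), which Lemma~\ref{le:is} supplies. For a prescribed accuracy they use finitely many values of $\delta$, and they need the $o(1)$ terms only to be below fixed constants. This holds for large $d$. At fixed $d$, both $u$ and $\Lambda$ are proportional to $N$, so all the failure probabilities vanish as $N\to\infty$. The last statement follows from eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) with $\alpha=o(1)$.
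\end{proof}

\section{Conclusions and perspectives}
One of the two findings of Ref.~\cite{Angelini} on PT is confirmed: it recovers a planted clique of logarithmic size down to $K=2\log_2N$. The polynomial scaling does not persist at large $N$. The effective exponent grows like $\log_2N$, and using $O(\log N)$ equally spaced temperatures changes the number of rounds only by a factor $N^{o(1)}$. With a fixed number of replicas, PT is superpolynomial even for $\sqrt N\ll K\le N^{1-\epsilon}$, where the problem is easy. It is exponential on sparse graphs of large degree. None of these results assumes the planted clique conjecture.

Three questions remain open:
\begin{itemize}
\item For $K=N^\alpha$ we found the order of $\log\tau_1$ but not its constant, which may depend on the temperatures.
\item Our lower bounds allow $O(\log N)$ replicas in Theorem~\ref{th:sharp} and a fixed number in the other two theorems. They do not cover polynomially many replicas.
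\item Theorem~\ref{th:is} needs $d$ large, so it does not settle the simulated value $d=40$. Its rate $\ln^2d/d$ is small, which may make the exponential growth hard to see at moderate sizes.
\end{itemize}

\end{document}
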